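\documentclass[reqno,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\lr}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\defeq}{\stackrel{\mathrm{def}}{=}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\inc}{{\mathrm{in}}}
\newcommand{\out}{{\mathrm{out}}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
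\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Reflectionless edge states at every energy of the bulk gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Dirac operators on $\R^2$ whose mass changes sign across a bent interface. Drouot recently constructed reflectionless edge states for them at most energies of a window $(-E,E)$ inside the bulk gap $(-1,1)$. We find the exact range: for a nonzero bend angle, a reflectionless edge state exists at energy $\lambda$ if and only if $|\lambda|<1$. We then treat junctions of curved interfaces with matrix-valued perturbations, and determine how fast the medium must straighten at infinity. In $(-E,E)$ no rate is needed, and the interface may even spiral. At the other energies of the gap, thresholds aside, an integrable rate suffices. This is optimal: under any non-integrable monotone envelope there is a perturbation for which, at a residual set of those energies, no bounded solution carries a current.
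\end{abstract}

\maketitle

\section{Introduction}

An interface between two insulators in different topological phases guides more waves in one direction than in the other. One therefore expects that some wave crosses any defect of the interface without loss, at any energy where the two bulks insulate. The standard test case is the Dirac operator
\begin{equation}\label{eq:dirac}
\Di \defeq D_1\sigma_1+D_2\sigma_2+V(x), \qquad D_j\defeq -i\partial_{x_j},
\end{equation}
with $V=\kappa\sigma_3$, where the $\sigma_j$ are the Pauli matrices and the mass $\kappa$ passes from $1$ to $-1$ across a curve $\Gamma$. The bulk gap is $(-1,1)$.

Drouot \cite{Dr} proved a result of this kind when $\Gamma$ consists of two half-lines. It has three restrictions. The energy must lie in the window $(-E,E)$ where each half-line guides a single mode. It must avoid a locally finite exceptional set. Finally, both arms must be exactly straight outside a ball. The purpose of this paper is to determine how far each restriction can be lifted.

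\subsection{The model}
Throughout, $V$ is a bounded measurable function with values in Hermitian $2\times2$ matrices, so that $\Di$ is selfadjoint on $L^2=L^2(\R^2,\C^2)$ with domain $H^1$.

A \emph{profile} of sign $\epsilon\in\{\pm1\}$ is a function $k\in L^\infty(\R,\R)$ with $k(y)\to\mp\epsilon$ as $y\to\pm\infty$. It defines a straight wall and a transverse operator:
\begin{equation}\label{eq:straight}
\Di_*\defeq D_1\sigma_1+\Di_\perp, \qquad \Di_\perp\defeq D_2\sigma_2+k(x_2)\sigma_3 .
\end{equation}
The nonzero eigenvalues of $\Di_\perp$ in $(-1,1)$ are the \emph{thresholds}. For $|\lambda|<1$, the bounded solutions of $(\Di_*-\lambda)\Psi=0$ are spanned by finitely many \emph{modes} $e^{i\xi x_1}\varphi(x_2)$; see \S\ref{subsec:guided}. The sign of the current $\int\Psi^*\sigma_1\Psi\,dx_2$ gives the direction of a mode. If there are $N$ thresholds in $(0,|\lambda|)$, then $N+1$ modes travel in the direction $\epsilon e_1$ and $N$ travel the other way. When $\lambda$ is a threshold there is also a \emph{standing} mode, with zero current.

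Following \cite{Dr}, set $\theta_-=0$, fix $\theta_+\in(-\pi,\pi)$ and let $e_\pm=(\cos\theta_\pm,\sin\theta_\pm)$. A \emph{bent domain wall} is a function $\kappa\in L^\infty(\R^2,\R)$ such that, outside a ball,
\begin{equation}\label{eq:bent}
\kappa(x)=k_\pm(x\cdot e_\pm^\perp)\quad\text{when}\quad \pm x\cdot(e_-+e_+)>0,
\end{equation}
where the profiles satisfy $k_\pm(y)=-\sgn y$ for $|y|\ge1$. Its interface is $\Gamma=\R_-e_-\cup\R_+e_+$. At every energy, the two arms have the \emph{chiral} modes
\[
\psi_{\lambda,\pm}(x)\defeq c_\pm\begin{bmatrix}e^{-i\theta_\pm/2}\\ e^{i\theta_\pm/2}\end{bmatrix}
\exp\Big(i\lambda\,x\cdot e_\pm+\int_0^{x\cdot e_\pm^\perp}k_\pm\Big),
\]
where $c_\pm>0$ normalizes the current to $1$.

We let $E$ be the smallest positive threshold of the profiles under consideration, and $E=1$ if there is none. For instance $E=1$ for the sharp wall $k(y)=-\sgn y$, while $E<1$ if $k_\pm=0$ on $(-1,1)$.

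\subsection{Main results}
We use the following objects:
\begin{itemize}
\item the space $\EE$ of functions that are $O(e^{-\nu|x|})$ for some $\nu>0$;
\item a smooth nondecreasing function $\chi$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$;
\item the distance $d(x)$ from $x$ to $\Gamma$.
\end{itemize}
An \emph{edge state} at energy $\lambda\in\R$ is a nonzero solution of $(\Di-\lambda)u=0$ which, for some $\nu>0$ and every $\tau>0$, is $O(e^{\tau|x|-\nu d(x)})$.

\begin{theorem}\label{thm:bent}
Let $V=\kappa\sigma_3$, where $\kappa$ is a bent domain wall.
\begin{enumerate}[label=(\alph*)]
\item For every $\lambda\in(-1,1)$ there is a reflectionless edge state
\begin{equation}\label{eq:multi}
u=\chi(-x\cdot e_-)\,\Psi_-+\chi(x\cdot e_+)\,\Psi_++\EE .
\end{equation}
Here $\Psi_\pm$ is a combination of modes of the wall $k_\pm(x\cdot e_\pm^\perp)$. It has current $1$ in the direction $e_\pm$, and contains no mode traveling in the direction $-e_\pm$.
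\item For every $\lambda\in(-E,E)$, this state can be written
\begin{equation}\label{eq:chiral}
u=\chi(-x\cdot e_-)\,\psi_{\lambda,-}+t(\lambda)\,\chi(x\cdot e_+)\,\psi_{\lambda,+}+\EE,\qquad |t(\lambda)|=1 .
\end{equation}
It is unique up to $L^2$ eigenfunctions, and $t$ is real-analytic on all of $(-E,E)$.
\item If $E\le|\lambda|<1$, there are $w\in C_c^\infty(\R^2,\R)$, with $\norm{w}_\infty$ arbitrarily small, such that $(\Di+w\sigma_3-\lambda)u=0$ has no solution of the form \eqref{eq:chiral}.
\item If $\theta_+\ne0$ and $|\lambda|\ge1$, there is no edge state at energy $\lambda$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{Dr} is \eqref{eq:chiral} for $\lambda\in(-E,E)$ outside a locally finite set. Part (b) removes this set. Parts (a) and (d) show that the exact range of reflectionless transport around a bend is the bulk gap. By (c), the mixtures of modes in \eqref{eq:multi} cannot be avoided beyond $(-E,E)$. The condition $\theta_+\neq0$ in (d) is needed, since a straight wall has a chiral mode at every energy.

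We now allow the interface to curve forever and to have several branches. Let $\gamma_1,\dots,\gamma_m:[0,\infty)\to\R^2$ be $C^2$ curves issued from $0$, with $\gamma_j'=(\cos\Theta_j,\sin\Theta_j)$ and $\Theta_j\in C^1$, and let $\Gamma$ be their union. Attach to $\gamma_j$ a profile $k_j$ of sign $\epsilon_j$, and let $\Di_j$ be the corresponding operator \eqref{eq:straight}. The branch is \emph{incoming} if $\epsilon_j=-1$ and \emph{outgoing} if $\epsilon_j=1$. With $O_\Theta$ the rotation by $\Theta$, we observe functions in the moving frame
\[
(T_{j,s}u)(x)\defeq e^{i\Theta_j(s)\sigma_3/2}\,u(M_{j,s}x),\qquad M_{j,s}x\defeq\gamma_j(s)+O_{\Theta_j(s)}x .
\]
The unitary operator $T_{j,s}$ commutes with $D_1\sigma_1+D_2\sigma_2$, see \cite[\S4]{Dr}. Hence $T_{j,s}\Di T_{j,s}^{-1}=\Di_j+W_{j,s}$ for a bounded matrix function $W_{j,s}$. We measure the deviation from a straight wall at distance $s$ by
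\[
g_\tau(s)\defeq\sum_{j=1}^m\Big(|\Theta_j'(s)|+\int_{\R^2}e^{-\tau|x|}\,|W_{j,s}(x)|\,dx\Big),\qquad\tau>0 .
\]

\begin{definition}\label{def:junction}
The operator $\Di$ is a \emph{junction} if:
\begin{enumerate}[label=(J\arabic*)]
\item there is $A\ge1$ with $|s-s'|\le A|\gamma_j(s)-\gamma_j(s')|$ and $s+s'\le A|\gamma_j(s)-\gamma_l(s')|$ for all $s,s'\ge0$ and $j\ne l$;
\item if $d(x_n)\to\infty$, a subsequence of $V(x_n+\cdot)$ converges in $L^1_\loc$ to $\sigma_3$ or to $-\sigma_3$;
\item $g_\tau(s)\to0$ as $s\to\infty$, for every $\tau>0$.
\end{enumerate}
It is \emph{straight} if $\gamma_j(s)=s\omega_j$ and, outside a ball, $V(x)=k_j(x\cdot\omega_j^\perp)\sigma_3$ in a conic neighborhood of each $\omega_j$.
\end{definition}

A bent domain wall gives a straight junction, with branches $\gamma_\pm(s)=\pm se_\pm$ and profiles $k_\pm(\pm y)$ of sign $\pm1$. Other examples are sharp walls along a double logarithmic spiral, or along any $C^2$ Lipschitz graph whose curvature tends to $0$. One may add to $V$ any bounded Hermitian potential that tends to $0$ at infinity.

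An edge state $u$ has a well-defined outward current $\JJ_j(u)$ through each branch; see \eqref{eq:def-current}. In the moving frames the junction lies to the left. We therefore let $\WW^\inc$, $\WW^\out$ and $\WW^0$ be the direct sums over $j$ of the spans of the leftgoing, rightgoing and standing modes of $\Di_j$. The absolute value of the current makes $\WW^\inc$ and $\WW^\out$ Hilbert spaces.

\begin{theorem}\label{thm:junction}
Let $\Di$ be a junction and $\lambda\in(-1,1)$.
\begin{enumerate}[label=(\alph*)]
\item For each $j$ there is an edge state at energy $\lambda$ with $\JJ_j(u)=\epsilon_j$.
\item Assume that one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $|\lambda|<E$;
\item $\lambda$ is not a threshold, and $g_\tau\in L^1(0,\infty)$ for every $\tau>0$;
\item the junction is straight.
\end{enumerate}
Then there are a unitary map $S:\WW^\inc\to\WW^\out$ and real functions $\vartheta_j(s)$, which vanish in cases (ii) and (iii), with the following properties. Every bounded solution of $(\Di-\lambda)u=0$ satisfies, locally uniformly in $x$,
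\begin{equation}\label{eq:asymptotics}
T_{j,s}u(x)-e^{i\vartheta_j(s)}\,\Psi_j(x+se_1)\xrightarrow[s\to\infty]{}0,\qquad \Psi=\Psi^\inc+S\Psi^\inc+\Psi^0,
\end{equation}
for some $\Psi^\inc\in\WW^\inc$ and $\Psi^0\in\WW^0$. Every $\Psi^\inc$ occurs, and $\Psi=0$ if and only if $u\in\EE$. Each incoming branch $j$ feeds a reflectionless state: there is $\Psi^\inc\ne0$, supported on that branch, with $(S\Psi^\inc)_j=0$.
\end{enumerate}
\end{theorem}

With two branches, case (i) gives at \emph{every} energy of $(-E,E)$ a bounded edge state that has amplitude $1$ at both ends, however slowly the curvature and the perturbation decay. For sharp walls this covers the whole gap.

In case (iii) the error decays exponentially, see \eqref{eq:expansion}. Applied to $\kappa=\sgn(x_1)\sgn(x_2)$, this proves the splitting law $|t_\uparrow|^2+|t_\downarrow|^2=1$ at every $\lambda\in(-1,1)$. It was predicted in \cite[\S1.5]{Dr} for generic $\lambda$ near $0$.

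It is natural to ask whether (b) holds in the whole gap with no rate at all. The answer is no. If we add to a bent domain wall a perturbation bounded by $h(|x|)$, with $h$ nonincreasing, then $g_\tau(s)\le C(h(s/2)+e^{-cs})$. Thus (ii) applies when $h$ is integrable, and this condition is sharp:

\begin{theorem}\label{thm:sharp}
Let $\kappa$ be a bent domain wall with $E<1$. Let $h:[0,\infty)\to(0,\infty)$ be nonincreasing, with limit $0$ and $\int_0^\infty h=\infty$. There are a real function $w$ with $|w(x)|\le h(|x|)$ and a dense $G_\delta$ subset of $\{E<|\lambda|<1\}$ such that, for $\lambda$ in this subset, every bounded solution of $(\Di+w\sigma_3-\lambda)u=0$ has zero current.
\end{theorem}

At those energies, the states of Theorem \ref{thm:junction}(a) grow subexponentially but are unbounded.

\subsection{Strategy of proof}
We work at one fixed real energy. In particular we do not continue the resolvent, which is how the exceptional set arises in \cite{Dr}.

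In \S\ref{sec:unperturbed} we show that the slowly growing solutions for a straight wall form a finite-dimensional space of guided waves. Projecting $T_{j,s}u$ on these spaces defines the amplitudes $a_s(u)$ of a function $u$ at distance $s$. In \S\ref{sec:junctions} a compactness argument shows that, modulo exponentially decaying eigenfunctions, $a_s(u)$ controls an edge state $u$ near distance $s$.

The central step is Proposition \ref{prop:lagrangian}. As $s\to\infty$, the amplitudes of edge states accumulate on Lagrangian subspaces for the current. One inclusion is conservation of current. The other comes from solving the equation with sources placed at distance $s$. This step needs no rate, and it holds at thresholds and at embedded eigenvalues. A Lagrangian subspace encodes a unitary scattering matrix, and a dimension count then gives a reflectionless state.

It remains to follow $a_s(u)$ as $s$ grows. For $|\lambda|<E$ the current on each branch is definite, so its conservation bounds the amplitudes. Otherwise it is indefinite, and we integrate a differential equation for $a_s(u)$. In \S\ref{sec:optimality} we drive this equation resonantly to prove Theorem \ref{thm:sharp}.

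\subsection{Relation to existing work}
The closest work is \cite{Dr}, from which we take the model and the use of the current identity. Exceptional energies also appear in two related results. Ammari and Qiu \cite{AQ} treat a bent interface in a periodic medium. Bal, Hoskins, Quinn and Rachh \cite{BHQR} solve an integral formulation for sharp walls with exponentially decaying curvature. Chen and Bal \cite{CB} construct a unitary multichannel scattering matrix for a straight unbounded wall, with an $O(|x_1|^{-p})$ perturbation, $p>1$, away from thresholds and eigenvalues. The idea that an excess of modes in one direction forces a perfectly transmitted channel is well known; see \cite{BJK,Ba}.

On domains with cylindrical ends, the description of scattering data through the flux form, including at thresholds and eigenvalues, is classical \cite{Me,NP}. Kalvine \cite{Ka} extended it to slowly stabilizing coefficients. Proposition \ref{prop:lagrangian} is an analogue for open, curved interfaces. Our compactness arguments are in the spirit of the method of limit operators \cite{RRS}.

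Curved interfaces and junctions have also been studied through conductances \cite{BCMQ,DZh}, absolutely continuous spectrum \cite{DSZ} and semiclassical wavepackets \cite{BBD}. These approaches do not yield a transmitted state at a prescribed energy.

Theorem \ref{thm:bent}(d) is an elementary relative of the Rellich theorem in sectors \cite{BFHT}. Resonant decaying potentials, which we use for Theorem \ref{thm:sharp}, go back to von Neumann and Wigner \cite{vNW}.

\subsection{Further investigations}
Three questions are left open. At a threshold, we obtain bounded reflectionless states only for straight junctions; we expect a moment condition on $g_\tau$ to suffice. Condition (J1) excludes branches that separate sublinearly, such as those of a parabola. Finally, Theorem \ref{thm:bent}(d) does not rule out lossless solutions at $\lambda=\pm1$ that decay only polynomially into the bulk.

\subsection{Notations}
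\begin{itemize}
\item $v^*$ is the conjugate transpose of $v\in\C^2$, and $\lr{u,v}=\int_{\R^2}u^*v$ whenever this integral converges.
\item $e_1=(1,0)$, $e^\perp=O_{\pi/2}e$, and $B_R(x)$ is the ball of center $x$ and radius $R$, with $B_R=B_R(0)$.
\item For a Hermitian form $q$ we write $q(\Psi)=q(\Psi,\Psi)$. A subspace $\Lambda$ is \emph{neutral} if $q$ vanishes on it. By polarization this means $\Lambda\subset\Lambda^\perp$, where $\Lambda^\perp$ is the $q$-orthogonal. It is \emph{Lagrangian} if $\Lambda=\Lambda^\perp$.
\item Except in \S\ref{subsec:outside}, the energy $\lambda$ lies in $(-1,1)$, and constants may depend on it.
\end{itemize}

\section{The unperturbed Dirac operator}\label{sec:unperturbed}

\subsection{Regularity, current and confinement}
We begin with facts that hold for general $V$. By interior elliptic regularity, if $v\in L^1_\loc$ and $(\Di-\lambda)v\in L^\infty_\loc$, then
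\begin{equation}\label{eq:elliptic}
\norm{v}_{W^{1,4}(B_1(x))}\le C\norm{v}_{L^1(B_2(x))}+C\norm{(\Di-\lambda)v}_{L^\infty(B_2(x))},
\end{equation}
where $C$ depends only on a bound for $\norm{V}_\infty+|\lambda|$. In particular $v$ is H\"older continuous. If $v_n$ and $(\Di-\lambda)v_n$ are bounded in $L^\infty_\loc$, a subsequence of $v_n$ thus converges locally uniformly. Here $V$ and $\lambda$ may depend on $n$ in a bounded way, and the equation passes to the limit when the coefficients converge weak-$*$.

The current density $J(u,v)\defeq(u^*\sigma_1v,\,u^*\sigma_2v)$ satisfies
\begin{equation}\label{eq:current}
u^*(\Di-\lambda)v-\big((\Di-\lambda)u\big)^*v=-i\operatorname{div}J(u,v),\qquad u,v\in H^1_\loc;
\end{equation}
see \cite[\S6.2]{Dr}.

\begin{lemma}\label{lem:confinement}
Fix $\lambda_0<1$. There is $\mu>0$, depending only on $\lambda_0$, with the following property. Let $V$ satisfy (J2), let $|\lambda|\le\lambda_0$, and suppose that $(\Di-\lambda)u=0$ and $|u|\le e^\varphi$ with $\varphi$ $\mu$-Lipschitz. Then
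\[
|u|\le Ce^{\varphi-\mu d},
\]
with $C$ independent of $u$, $\varphi$ and $\lambda$. Given a bounded function $h$ tending to $0$, one constant $C$ serves for all potentials $V+w\sigma_3$ with $|w(x)|\le h(|x|)$. If $V\equiv\pm\sigma_3$, then $u=0$.
\end{lemma}

\begin{proof}
When $V\equiv\pm\sigma_3$, a solution $v$ satisfies $\Delta v=(1-\lambda^2)v$. Its mean over $\partial B_r$ is therefore $I_0(r\sqrt{1-\lambda^2})\,v(0)$, where $I_0$ is the modified Bessel function. Choose $L>3$ with $I_0\big((L-3)\sqrt{1-\lambda_0^2}\big)>e^2$, and set $\mu=1/L$. We claim that for some $R_0$, every solution for $V$ satisfies
\begin{equation}\label{eq:contraction}
|u(x)|\le e^{-2}\sup_{B_L(x)}|u|\qquad\text{when } d(x)\ge R_0 .
\end{equation}
Otherwise, translating, normalizing and using (J2), we would get in the limit a solution $v$ for $\pm\sigma_3$ on $B_{L-2}$ with $|v|\le1$ and $|v(0)|\ge e^{-2}$. This contradicts the choice of $L$. The argument allows $\lambda$ and $w$ to vary along the sequence, so $R_0$ is uniform in them.

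We can iterate \eqref{eq:contraction} $n$ times, where $n$ is the integer part of $\max(d(x)-R_0,0)/L$. This gives
\[
|u(x)|\le e^{-2n}\sup_{B_{nL}(x)}e^\varphi\le e^{\varphi(x)-n}\le Ce^{\varphi(x)-\mu d(x)} .
\]
If $V\equiv\pm\sigma_3$, we may let $n\to\infty$.
\end{proof}

\subsection{Guided waves}\label{subsec:guided}
Fix a profile $k$ of sign $\epsilon$. Lemma \ref{lem:confinement} applies to $\Di_*$, with $d(x)=|x_2|$. The spectrum of $\Di_\perp$ in $(-1,1)$ is discrete by Weyl's theorem. It is symmetric, because $\sigma_1\Di_\perp=-\Di_\perp\sigma_1$. It is simple, because the Wronskian of two eigenfunctions with the same eigenvalue is constant and integrable.

Let $\Pi$ be the spectral projection of $\Di_\perp$ on $[-|\lambda|,|\lambda|]$. It has finite rank and commutes with $\sigma_1$. An eigenfunction of $\Di_\perp$ is an $x_1$-independent solution for $\Di_*$. So by Lemma \ref{lem:confinement}, the elements of $\ran\Pi$ and their first derivatives are $O(e^{-\mu|x_2|})$. Write
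\[
\Di_*-\lambda=\sigma_1(D_1-H),\qquad H\defeq\sigma_1(\lambda-\Di_\perp).
\]
The space of \emph{guided waves} and its current form are
\[
\WW_*\defeq\big\{e^{ix_1H}\phi:\ \phi\in\ran\Pi\big\},\qquad q_*(\Psi,\Phi)\defeq\int_\R\Psi^*\sigma_1\Phi\,dx_2 .
\]
We norm $\WW_*$ by $\norm{\Psi}=\norm{\Psi(0,\cdot)}_{L^2(\R)}$. The form $q_*$ is nondegenerate. Since $H$ is $q_*$-symmetric, $q_*$ does not depend on $x_1$. On $\WW_*$, the operator $e^{isH}$ acts by $\Psi\mapsto\Psi(\cdot+se_1)$.

Here is a basis of $\WW_*$. The kernel of $\Di_\perp$ gives the chiral mode
\[
\psi(x)=c\begin{bmatrix}1\\ \epsilon\end{bmatrix}\exp\Big(i\epsilon\lambda x_1+\epsilon\int_0^{x_2}k\Big),\qquad \norm{\psi}=1,\qquad q_*(\psi)=\epsilon .
\]
Each threshold $E'$ with $0<E'/\lambda\le1$, with normalized eigenfunction $\phi$, gives the modes
\begin{equation}\label{eq:modes}
\Psi=e^{i\xi x_1}\big((\lambda+E')\phi+\xi\sigma_1\phi\big),\qquad \xi^2=\lambda^2-E'^2,\qquad q_*(\Psi)=2\xi(\lambda+E').
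\end{equation}
If $E'=\lambda$, then \eqref{eq:modes} gives only the standing mode, a multiple of $\phi$. In that case we complete the basis with $\sigma_1\phi+2i\lambda x_1\phi$, whose $q_*$-pairing with $\phi$ is $1$. We read the following facts from these formulas.
\begin{itemize}
\item The modes are $q_*$-orthogonal, and their frequencies are distinct points of $[-|\lambda|,|\lambda|]$. For $\lambda\ne0$, the current of a mode has the sign of $\lambda\xi$.
\item The modes span the bounded guided waves. These form the $q_*$-orthogonal of the space of standing modes.
\item On $\WW_*$ we have $\norm{e^{isH}}\le C(1+|s|)$, and $\norm{e^{isH}}\le C$ if $\lambda$ is not a threshold.
\item On each horizontal line, a guided wave is an exponential polynomial with real frequencies. Such a function cannot tend to $0$ at $+\infty$, or at $-\infty$, unless it vanishes.
\end{itemize}

\begin{lemma}\label{lem:liouville}
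For $\eta>0$ small enough, every solution of $(\Di_*-\lambda)u=0$ with $u=O(e^{\eta|x|})$ belongs to $\WW_*$.
\end{lemma}

\begin{proof}
There is $c>0$ such that $\Di_\perp^2-\lambda^2\ge c^2$ on $\ker\Pi$. Take $\eta<\min(c,\mu)$. By Lemma \ref{lem:confinement}, $\norm{u(s,\cdot)}_{L^2(\R)}\le Ce^{\eta|s|}$. For $K>1$, set $v(s)=\1_{(|\lambda|,K]}(|\Di_\perp|)\,u(s,\cdot)$. This spectral projection commutes with $H$, and $H$ is bounded on its range. Hence $v'=iHv$ and $v''=(\Di_\perp^2-\lambda^2)v$, so that
\[
v(s+r)+v(s-r)=2\cosh\Big(r\sqrt{\Di_\perp^2-\lambda^2}\Big)v(s).
\]
It follows that $\norm{v(s)}\le Ce^{\eta(|s|+r)}/\cosh(cr)$. Letting $r\to\infty$ gives $v=0$. As $K$ is arbitrary, $u(s,\cdot)\in\ran\Pi$ for all $s$.
\end{proof}

The next lemma says that a perturbation of the mass can couple the chiral mode to any other guided wave. It is used only in \S\ref{sec:optimality}.

\begin{lemma}\label{lem:coupling}
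If $\Psi\in\WW_*$ and $\psi^*\sigma_3\Psi$ vanishes identically, then $\Psi\in\C\psi$.
\end{lemma}

\begin{proof}
At each point, $\sigma_3\psi(x)$ spans $\ker(\sigma_1+\epsilon)$. Hence $\sigma_1\Psi=\epsilon\Psi$. The two terms of the equation $(\epsilon D_1-\lambda)\Psi+\Di_\perp\Psi=0$ then lie in different eigenspaces of $\sigma_1$. So both vanish, and $\Psi\in\C\psi$.
\end{proof}

\subsection{The edge projection}
For $v=O(e^{\mu|x|/2})$, we define $P_*v\in\WW_*$ by
\begin{equation}\label{eq:projection}
q_*(\Psi,P_*v)=\int_{\R^2}\chi'(x_1)\,\Psi^*\sigma_1v\,dx\qquad\text{for all }\Psi\in\WW_* .
\end{equation}
The integral converges because $\chi'(x_1)\Psi=O(e^{-\mu|x|})$. Since $\int\chi'=1$, the map $P_*$ is the identity on $\WW_*$.

\section{Junctions}\label{sec:junctions}

Let $\Di$ be a junction. We write $\WW_j,q_j,P_j,\psi_j$ for the objects of \S\ref{sec:unperturbed} attached to $k_j$. We set $\WW=\bigoplus_j\WW_j$ and $q=\sum_jq_j$, and let $H$ act on $\WW$ componentwise. The \emph{amplitudes} of a function $v$ at distance $s$ are
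\[
a_{j,s}(v)\defeq P_jT_{j,s}v,\qquad a_s(v)\defeq\big(a_{j,s}(v)\big)_j\in\WW .
\]
We fix $0<\eta<\mu/(A+1)$ such that Lemma \ref{lem:liouville} holds for all the profiles $k_j$.

\subsection{Currents through the branches}
By (J1), the function $\gamma_j(s)\mapsto s$ is $A$-Lipschitz on $\Gamma$. We extend it to $\R^2$ by
\[
\rho(x)\defeq\inf_{j,s}\big(s+A|x-\gamma_j(s)|\big),\qquad\text{so that}\quad |x|\le\rho(x)\le A|x| .
\]
Likewise there are $A$-Lipschitz functions $\rho_j$ on $\R^2$ with $\rho_j(\gamma_j(s))=s$ and $\rho_j(\gamma_l(s))=-s$ for $l\ne j$. For $p\in\Gamma$ we have $|p-\gamma_j(s)|\le|\rho_j(p)-s|$. Taking for $p$ a point of $\Gamma$ closest to $x$ gives
\begin{equation}\label{eq:transversal}
|x-\gamma_j(s)|\le|\rho_j(x)-s|+(A+1)\,d(x).
\end{equation}
Since $\Theta_j'\to0$, we have $M_{j,s}(x_1,0)=\gamma_j(s+x_1)+o(1)$ as $s\to\infty$. Therefore, locally uniformly in $x$,
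\begin{equation}\label{eq:flatten}
|\rho(M_{j,s}x)-s-x_1|\le A|x_2|+o(1),
\end{equation}
and the same holds with $\rho_j$ in place of $\rho$.

Let $\KK$ be the space of solutions of $(\Di-\lambda)u=0$ that are $O(e^{\tau|x|})$ for every $\tau>0$. By Lemma \ref{lem:confinement}, its nonzero elements are exactly the edge states. They decay exponentially on every set of the form $\{|x|\le C(1+d(x))\}$. We define
\begin{equation}\label{eq:def-current}
\JJ_j(u)\defeq\int_{\R^2}J(u,u)\cdot\nabla\zeta_{j,s}\,dx,\qquad\zeta_{j,s}\defeq\chi(\rho_j-s),\qquad u\in\KK .
\end{equation}
By \eqref{eq:transversal}, $\nabla\zeta_{j,s}$ and $\zeta_{j,s}-\zeta_{j,s'}$ are supported in such sets. So is $1-\sum_j\zeta_{j,0}$. Indeed, if $\gamma_l(s)$ is closest to $x$ and $s\ge1+Ad(x)$, then $\rho_l(x)\ge1$ and $\rho_j(x)\le-1$ for $j\ne l$. As $\operatorname{div}J(u,u)=0$, it follows that $\JJ_j(u)$ does not depend on $s\geq 0$, and that
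\begin{equation}\label{eq:kirchhoff}
\sum_j\JJ_j(u)=0 .
\end{equation}

\begin{lemma}\label{lem:limit}
Let $s_n\to\infty$. Suppose that $|v_n(x)|\le Ce^{\eta|x-\gamma_j(s_n)|}$ and that $T_{j,s_n}(\Di-\lambda)v_n\to0$ in $L^\infty_\loc$. Then, along a subsequence, $T_{j,s_n}v_n$ converges locally uniformly to some $\Psi\in\WW_j$, and $a_{j,s_n}(v_n)\to\Psi$. If $v_n\in\KK$, we may also require that $\JJ_j(v_n)\to q_j(\Psi)$.
\end{lemma}

\begin{proof}
By \eqref{eq:elliptic} and (J3), a subsequence of $T_{j,s_n}v_n$ converges to a solution $\Psi=O(e^{\eta|x|})$ of $(\Di_j-\lambda)\Psi=0$. Lemma \ref{lem:liouville} gives $\Psi\in\WW_j$, and dominated convergence gives $a_{j,s_n}(v_n)\to P_j\Psi=\Psi$.

Suppose that $v_n\in\KK$ and set $\zeta_n=\zeta_{j,s_n}\circ M_{j,s_n}$. Then
\[
\JJ_j(v_n)=\int J(T_{j,s_n}v_n,T_{j,s_n}v_n)\cdot\nabla\zeta_n .
\]
By Lemma \ref{lem:confinement}, \eqref{eq:transversal} and the choice of $\eta$, the integrand is $O(e^{-c|x|})$ uniformly in $n$. Along a subsequence, $\zeta_n\to\zeta$ locally uniformly and $\nabla\zeta_n\to\nabla\zeta$ weak-$*$. Hence $\JJ_j(v_n)\to\int J(\Psi,\Psi)\cdot\nabla\zeta$. By \eqref{eq:flatten}, $\zeta-\chi(x_1)$ is supported in $\{|x_1|\le1+A|x_2|\}$, where $\Psi$ decays exponentially. Since $J(\Psi,\Psi)$ is divergence-free, we may replace $\zeta$ by $\chi(x_1)$. The limit is therefore $q_j(\Psi)$.
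\end{proof}

\subsection{Weighted estimates}
For $0<\delta\le\eta/A$ and $s\ge0$, set
\[
\norm{v}_{Y_\delta}\defeq\big\|e^{\delta\rho}v\big\|_\infty,\qquad N_s(v)\defeq\big\|e^{-\delta|\rho-s|}v\big\|_\infty .
\]
Let $Y_\delta=e^{-\delta\rho}L^\infty$, and let $X_\delta=\{v\in Y_\delta:\Di v\in Y_\delta\}$ with the graph norm. For continuous $v$, we have
\begin{equation}\label{eq:Ns}
|v(x)|\le N_{\rho(x)}(v),\qquad |v(x)|\le N_s(v)\,e^{\eta|x-\gamma_j(s)|}.
\end{equation}

\begin{proposition}\label{prop:estimates}
Let $0<\delta\le\eta/A$. There are $C,R>0$ such that, whenever the norms involved are finite,
\begin{align}
\norm{v}_{Y_\delta}&\le C\Big(\norm{(\Di-\lambda)v}_{Y_\delta}+\sup_{B_R}|v|\Big),\label{eq:est-Y}\\
N_s(v)&\le C\Big(N_s\big((\Di-\lambda)v\big)+\norm{a_s(v)}+e^{-\delta s}\sup_{B_R}|v|\Big),\qquad s\ge R.\label{eq:est-N}
\end{align}
\end{proposition}

\begin{proof}
\textbf{1.} Suppose that \eqref{eq:est-N} fails with $R=n$ and $C=ne^{\eta n}$, for every $n$. We get $s_n\ge n$ and $v_n$ such that, with $\varphi_n=\delta\min(\rho,2s_n-\rho)$,
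\[
\norm{e^{\varphi_n}v_n}_\infty=1,\qquad
\norm{e^{\varphi_n}(\Di-\lambda)v_n}_\infty+\sup_{B_n}e^{\varphi_n}|v_n|+e^{\delta s_n}\norm{a_{s_n}(v_n)}\to0 .
\]
If \eqref{eq:est-Y} fails, we get the same with $s_n=\infty$ and without the last term. The functions $\varphi_n$ are $\eta$-Lipschitz. Pick $x_n$ with $e^{\varphi_n(x_n)}|v_n(x_n)|\ge1/2$; then $|x_n|\to\infty$. We pass to subsequences freely below.

\textbf{2.} If $d(x_n)\to\infty$, then $e^{\varphi_n(x_n)}v_n(x_n+\cdot)$ converges to a nonzero solution for the potential $\pm\sigma_3$, bounded by $e^{\eta|x|}$. This contradicts Lemma \ref{lem:confinement}.

\textbf{3.} Otherwise $x_n=\gamma_j(t_n)+O(1)$ for some $j$ and $t_n\to\infty$. We may assume that either $t_n=s_n$, or $t_n-s_n\to\pm\infty$. By Lemma \ref{lem:limit}, $e^{\varphi_n(\gamma_j(t_n))}T_{j,t_n}v_n$ converges to some $\Psi\in\WW_j$, and $\Psi\ne0$ by the choice of $x_n$.

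If $t_n=s_n$, then $\Psi=\lim e^{\delta s_n}a_{j,s_n}(v_n)=0$. If $t_n-s_n\to\pm\infty$, then \eqref{eq:flatten} gives $|\Psi(x)|\le e^{\pm\delta x_1+A\delta|x_2|}$. So $\Psi$ tends to $0$ at one end of each horizontal line, and again $\Psi=0$. Both cases are contradictions.
\end{proof}

\subsection{The Fredholm alternative}
Let $\NN\defeq\KK\cap\EE$ be the space of exponentially decaying solutions.

\begin{proposition}\label{prop:fredholm}
The space $\KK$ is finite-dimensional. For all small $\delta>0$, the operator $\Di-\lambda:X_\delta\to Y_\delta$ has kernel $\NN$ and range $\{f\in Y_\delta:\lr{u,f}=0\text{ for all }u\in\KK\}$.
\end{proposition}

\begin{proof}
Let $\KK_\delta$ be the space of solutions that are $O(e^{\delta\rho})$, normed by $N_R$. By \eqref{eq:elliptic} and \eqref{eq:est-N} with $s=R$, its unit ball is compact, so $\dim\KK_\delta<\infty$. These spaces decrease as $\delta\downarrow0$, and their intersection is $\KK$. Hence $\KK_\delta=\KK$ for small $\delta$. Since $\NN$ is finite-dimensional, $\NN\subset X_\delta$ for small $\delta$. This identifies the kernel.

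The restriction $X_\delta\to L^\infty(B_R)$ is compact, so \eqref{eq:est-Y} implies that the range is closed. Now $Y_\delta$ is the dual of $e^{\delta\rho}L^1$. Let $\Di_0$ be the closure of $\Di|_{C_c^\infty}$ in the latter space; its adjoint is $\Di$ with domain $X_\delta$. By the closed range theorem \cite[\S VII.5]{Yo}, our range is the annihilator of $\ker(\Di_0-\lambda)$. By \eqref{eq:elliptic}, this kernel lies in $\KK_\delta=\KK$. So the range contains the annihilator of $\KK$. The other inclusion follows by integrating \eqref{eq:current}.
\end{proof}

We fix such a $\delta$ and split
\[
\KK=\NN\oplus\KK',\qquad\KK'\defeq\{u\in\KK:\ \lr{v,u}=0\text{ for all }v\in\NN\}.
\]

\begin{corollary}\label{cor:control}
For $s$ large and all $u\in\KK'$, we have
\begin{equation}\label{eq:control}
N_s(u)\le C\norm{a_s(u)} .
\end{equation}
Moreover, as $s\to\infty$, uniformly in $u\in\KK'$ and locally uniformly in $x$,
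\begin{equation}\label{eq:local}
T_{j,s}u=a_{j,s}(u)+o\big(\norm{a_s(u)}\big),\qquad
\JJ_j(u)=q_j\big(a_{j,s}(u)\big)+o\big(\norm{a_s(u)}^2\big).
\end{equation}
\end{corollary}

\begin{proof}
For $u\in\KK'\setminus\{0\}$, the quantity $e^{\delta s}N_s(u)$ increases with $s$ to $\norm{u}_{Y_\delta}=\infty$. By Dini's theorem, the divergence is uniform on the unit sphere of $\KK'$. The last term of \eqref{eq:est-N} can thus be absorbed, which proves \eqref{eq:control}. If \eqref{eq:local} failed along $s_n\to\infty$ and $u_n\in\KK'$, we could normalize $\norm{a_{s_n}(u_n)}=1$. Then \eqref{eq:control}, \eqref{eq:Ns} and Lemma \ref{lem:limit} would give a contradiction.
\end{proof}

\section{Scattering states}\label{sec:scattering}

\subsection{The space of amplitudes}
By \eqref{eq:control}, $a_s$ is injective on $\KK'$ for large $s$. The spaces $\Lambda_s\defeq a_s(\KK')$ therefore lie in a fixed Grassmannian of $\WW$, which is compact.

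\begin{proposition}\label{prop:lagrangian}
If $s_n\to\infty$ and $\Lambda_{s_n}\to\Lambda$, then $\Lambda$ is Lagrangian for $q$. In particular $\dim\KK'=\frac12\dim\WW$.
\end{proposition}

\begin{proof}
\textbf{1.} By \eqref{eq:kirchhoff} and \eqref{eq:local}, $\Lambda$ is neutral. It suffices to show that $\Lambda^\perp$ is neutral too, since then $\Lambda^\perp\subset\Lambda^{\perp\perp}=\Lambda$.

Let $\Psi\in\Lambda^\perp$. As $q$ is nondegenerate, $\Lambda_{s_n}^\perp\to\Lambda^\perp$, so there are $\Psi^n\in\Lambda_{s_n}^\perp$ with $\Psi^n\to\Psi$. Define the sources
\[
f_n\defeq\sum_jT_{j,s_n}^{-1}\big(\chi'(x_1)\,\sigma_1\Psi_j^n\big).
\]
The $j$-th term is $O(e^{-\mu|x-\gamma_j(s_n)|})$, so $\norm{f_n}_{Y_\delta}\le Ce^{\delta s_n}$. By \eqref{eq:projection},
\begin{equation}\label{eq:pairing}
\lr{f_n,v}=q\big(\Psi^n,a_{s_n}(v)\big)\qquad\text{for all }v=O(e^{\eta|x|}).
\end{equation}
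In particular $f_n$ is orthogonal to $\KK'$.

\textbf{2.} Let $f_n^0$ be the $L^2$-orthogonal projection of $f_n$ on $\NN$. Since the elements of $\NN$ decay, $f_n^0\to0$. The function $f_n-f_n^0$ is orthogonal to all of $\KK$. By Proposition \ref{prop:fredholm} and the open mapping theorem, there are $v_n\in X_\delta$, orthogonal to $\NN$, with
\[
(\Di-\lambda)v_n=f_n-f_n^0,\qquad|v_n|\le Ce^{-\delta(\rho-s_n)} .
\]
As $v_n\in H^1$ and $\Di$ is selfadjoint, the number $\lr{f_n,v_n}=\lr{(\Di-\lambda)v_n,v_n}$ is real.

\textbf{3.} We have $|T_{j,s_n}v_n|\le Ce^{\eta|x|}$, so along a subsequence $T_{j,s_n}v_n$ converges locally uniformly to some $v^j$. By (J1) the points $\gamma_l(s_n)$ move apart. Together with \eqref{eq:flatten}, this gives
\[
(\Di_j-\lambda)v^j=\chi'(x_1)\,\sigma_1\Psi_j,\qquad|v^j(x)|\le Ce^{-\delta x_1+A\delta|x_2|}.
\]
The function $-i(1-\chi(x_1))\Psi_j$ solves the same equation. By Lemma \ref{lem:liouville}, its difference with $v^j$ is a guided wave. This difference tends to $0$ as $x_1\to+\infty$, so it vanishes. By \eqref{eq:pairing} and dominated convergence,
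\[
\lr{f_n,v_n}\longrightarrow-i\sum_j\int\chi'(x_1)\big(1-\chi(x_1)\big)\,\Psi_j^*\sigma_1\Psi_j\,dx=-\frac i2\,q(\Psi).
\]
The left-hand side is real, hence $q(\Psi)=0$.
\end{proof}

\begin{lemma}\label{lem:algebra}
Let $\Lambda\subset\WW$ be Lagrangian. There is a unitary $S:\WW^\inc\to\WW^\out$ such that each bounded element of $\Lambda$ has the form $\Psi^\inc+S\Psi^\inc+\Psi^0$, and every $\Psi^\inc$ occurs. If $\epsilon_j=-1$, there is $\Psi^\inc\ne0$ in $\WW_j$ with $(S\Psi^\inc)_j=0$. If $\epsilon_j=1$, the same holds for $S^{-1}$, with ``in'' and ``out'' exchanged.
\end{lemma}

\begin{proof}
The bounded elements of $\WW$ form the space $\WW^b=\WW^\inc\oplus\WW^\out\oplus\WW^0=(\WW^0)^\perp$. Let $\Lambda'=(\Lambda\cap\WW^b)+\WW^0$. Since $\WW^0\subset\WW^b$, we have
\[
\Lambda'^\perp=(\Lambda+\WW^0)\cap\WW^b=\Lambda' .
\]
So $L=\Lambda'/\WW^0$ is Lagrangian in $\WW^b/\WW^0=\WW^\inc\oplus\WW^\out$. The form $q$ is negative definite on the first summand and positive definite on the second. Being neutral, $L$ meets neither summand, so it projects injectively to each. The projections are onto: a vector of one summand orthogonal to the projection of $L$ lies in $L^\perp=L$, and so vanishes. Hence $L$ is the graph of a bijection $S$, which is unitary by neutrality.

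If $\epsilon_j=-1$, then $\dim(\WW^\inc\cap\WW_j)=\dim(\WW^\out\cap\WW_j)+1$. The block of $S$ between these two spaces therefore has a nonzero kernel. The case $\epsilon_j=1$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:junction}(a)]
Take a limit $\Lambda$ of $\Lambda_{s_n}$. By Proposition \ref{prop:lagrangian} and Lemma \ref{lem:algebra}, it contains $\Psi$ with $q_j(\Psi_j)=\epsilon_j$. Choose $u_n\in\KK'$ with $a_{s_n}(u_n)\to\Psi$. By \eqref{eq:local}, $\JJ_j(u_n)\to\epsilon_j$. For large $n$, a multiple of $u_n$ has the required current.
\end{proof}

\subsection{Far field asymptotics}
We now derive the equation that governs the amplitudes.

\begin{lemma}\label{lem:ode}
Let $u\in\KK$ and $\mathcal L=x_1\partial_2-x_2\partial_1+\frac i2\sigma_3$. For all $\Psi\in\WW_j$,
\begin{equation}\label{eq:ode}
q_j\big(\Psi,(\partial_s-iH)a_{j,s}(u)\big)=\int\chi'(x_1)\,\Psi^*\big(-iW_{j,s}+\Theta_j'(s)\,\sigma_1\mathcal L\big)T_{j,s}u\,dx .
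\end{equation}
Consequently $\norm{(\partial_s-iH)a_s(u)}\le Cg_{\mu/2}(s)\,N_s(u)$.
\end{lemma}

\begin{proof}
Set $v=T_{j,s}u$. The chain rule gives $\partial_sv=\partial_1v+\Theta_j'\mathcal Lv$, and the equation gives $\sigma_1\partial_1v=i(\lambda-\Di_\perp-W_{j,s})v$. We insert these in the derivative of \eqref{eq:projection}; differentiation under the integral is justified by \eqref{eq:elliptic}. Since $(\lambda-\Di_\perp)\Psi=\sigma_1H\Psi$, an integration by parts in $x_2$ yields
\[
\int\chi'(x_1)\,\Psi^*(\lambda-\Di_\perp)v\,dx=q_j(H\Psi,P_jv)=q_j(\Psi,HP_jv).
\]
This proves \eqref{eq:ode}. For the bound, we move $\mathcal L$ onto $\chi'(x_1)\Psi$. This function and its gradient are $O(e^{-\mu|x|})$, while $|v|\le N_s(u)e^{\eta|x|}$ and $\eta<\mu/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:junction}(b)]
In each case we construct an injective linear map $a_\infty:\KK'\to\WW$ with neutral range. It will have the property that $u$ is bounded exactly when $\Psi=a_\infty(u)$ is, and that the limit in \eqref{eq:asymptotics} then holds. Since $\dim\KK'=\frac12\dim\WW$, the range is Lagrangian. We extend $a_\infty$ by $0$ on $\NN$, and the theorem follows from Lemma \ref{lem:algebra}.

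\textbf{1.} In case (i), $\WW_j=\C\psi_j$, and we identify it with $\C$. By \eqref{eq:local},
\[
\epsilon_j\JJ_j(u)=|a_{j,s}(u)|^2+o\big(\norm{a_s(u)}^2\big),\qquad u\in\KK' .
\]
Summing over $j$ gives $\sum_j\epsilon_j\JJ_j(u)=(1+o(1))\norm{a_s(u)}^2$. The left-hand side does not depend on $s$. So for $u\ne0$, $\norm{a_s(u)}$ has a finite nonzero limit, and $|a_{j,s}(u)|^2\to\epsilon_j\JJ_j(u)$. By \eqref{eq:control} and \eqref{eq:Ns}, $u$ is bounded.

Let $a_\infty$ be any limit point of the maps $a_s|_{\KK'}$. It is injective and $|a_{j,s}(u)|\to|a_{j,\infty}(u)|$. Its range is neutral by \eqref{eq:kirchhoff}, hence Lagrangian. By Lemma \ref{lem:algebra}, there is $u_j\in\KK'$ with $a_{j,\infty}(u_j)=1$. Applying the convergence of moduli to $u_j$ and to $u-a_{j,\infty}(u)u_j$, we get
\[
|a_{j,s}(u_j)|\to1,\qquad a_{j,s}(u)-a_{j,s}(u_j)\,a_{j,\infty}(u)\to0 .
\]
Together with \eqref{eq:local}, this gives \eqref{eq:asymptotics} with $\vartheta_j(s)=\arg a_{j,s}(u_j)-\epsilon_j\lambda s$.

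\textbf{2.} In case (ii), set $b(s)=e^{-isH}a_s(u)$. The group $e^{isH}$ is bounded. By Lemma \ref{lem:ode} and \eqref{eq:control}, $\norm{b'}\le Cg_{\mu/2}\norm{b}$ for large $s$. By Gronwall's inequality, $b(s)$ has a limit $a_\infty(u)$, which is nonzero if $u\ne0$. Again $u$ is bounded. Now \eqref{eq:local} gives \eqref{eq:asymptotics}, and also $\JJ_j(u)=q_j(a_{j,\infty}(u))$. The range is neutral by \eqref{eq:kirchhoff}.

\textbf{3.} In case (iii), $g_{\mu/2}$ decays exponentially and $\norm{b'}\le Cs^2g_{\mu/2}\norm{b}$. As before, $b(s)$ converges to $\Psi=a_\infty(u)$ and $a_\infty$ is injective. Moreover every $u\in\KK$ is $O(1+|x|)$. We claim that for every $u\in\KK$,
\begin{equation}\label{eq:expansion}
u=\sum_jT_{j,0}^{-1}\big(\chi(x_1)\Psi_j\big)+r,\qquad r=O(e^{-\nu|x|}),
\end{equation}
with an exponent $\nu>0$ that does not change when $V$ is modified on a bounded set.

Indeed, $\Di-\lambda$ maps the $j$-th term of the sum to a function supported in $\{|x\cdot\omega_j^\perp|\ge c|x|-C\}$, where that term decays exponentially. Hence $(\Di-\lambda)r$ decays exponentially. So does $a_s(r)$: we have $\norm{b'}=O(s^2g_{\mu/2})$, and for $l\ne j$ the $l$-th term has exponentially small amplitude on the $j$-th branch. These rates depend only on $\mu$, the directions $\omega_j$ and the conic neighborhoods. The claim now follows from \eqref{eq:est-N} with $\delta=\eta/A$, and from \eqref{eq:Ns}.

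Finally, let $u$ and $v$ be any two functions of the form \eqref{eq:expansion}, with data $\Psi$ and $\Phi$, that $\Di-\lambda$ maps to $\EE$. We integrate \eqref{eq:current} term by term. Terms that involve a remainder, or two different branches, have exponentially decaying currents and contribute $0$. The other terms contribute $-i\int(\chi^2)'(x_1)\Psi_j^*\sigma_1\Phi_j\,dx$. Thus
\begin{equation}\label{eq:green}
\lr{u,(\Di-\lambda)v}-\lr{(\Di-\lambda)u,v}=-i\,q(\Psi,\Phi).
\end{equation}
In particular the range of $a_\infty$ is neutral. The other required properties follow from \eqref{eq:expansion}.
\end{proof}

\subsection{Bent domain walls}
For a bent domain wall, $x\cdot e_-^\perp=x\cdot e_+^\perp$ on the line that separates the two half-planes in \eqref{eq:bent}. It follows that $\kappa$ is locally constant, equal to $\pm1$, where $d(x)$ is large. So $\Di$ is a straight junction. Its chiral modes $T_{\pm,0}^{-1}\psi_\pm$ are unimodular multiples of $\psi_{\lambda,\pm}$. We write $\chi_\pm=\chi(\pm x\cdot e_\pm)$.

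\begin{proof}[Proof of Theorem \ref{thm:bent}(a) and (b)]
\textbf{1.} The reflectionless state of Theorem \ref{thm:junction}(b), expanded as in \eqref{eq:expansion}, proves (a). If $|\lambda|<E$, then $\WW^\inc$ and $\WW^\out$ are the lines spanned by the chiral modes, and $\WW^0=0$. This gives \eqref{eq:chiral} and uniqueness up to $\NN$.

\textbf{2.} It remains to prove that $t$ is analytic near a given $\lambda\in(-E,E)$. For $\delta$ small and $z\in\C$ near $\lambda$, the functions $(\Di-z)\chi_\pm\psi_{z,\pm}$ are holomorphic in $z$ with values in $Y_\delta$. Consider
\[
F(z):\C\oplus X_\delta\to Y_\delta,\qquad F(z)(t,v)\defeq(\Di-z)(t\chi_+\psi_{z,+}+v).
\]
Since $\dim\KK'=1$, Proposition \ref{prop:fredholm} shows that $F(\lambda)$ is Fredholm of index $0$. So is $F(z)$ for $z$ near $\lambda$. For $0<\Im z<\delta$, the function $\chi_+\psi_{z,+}$ lies in $H^1$ but not in $X_\delta$, so $F(z)$ is injective by selfadjointness. By the analytic Fredholm theorem \cite[Theorem C.8]{DyZ}, $F(z)^{-1}$ is meromorphic near $\lambda$. We obtain a meromorphic family of solutions
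\[
u_z=\chi_-\psi_{z,-}+t_z\,\chi_+\psi_{z,+}+v_z,\qquad v_z\in X_\delta .
\]

\textbf{3.} For real $z\ne\lambda$, we have $t_z=t(z)$, of modulus $1$. So $t_z$ has no pole at $\lambda$. Suppose that $v_z$ has a pole of order $p\geq 1$. Its leading coefficient $v$ is then a nonzero element of $\NN$. For real $z\ne\lambda$,
\[
(z-\lambda)\lr{v,u_z}=\lr{(\Di-\lambda)v,u_z}=0 .
\]
Multiplying by $(z-\lambda)^{p-1}$ and letting $z\to\lambda$ gives $\lr{v,v}=0$, a contradiction. Hence $u_z$ is holomorphic at $\lambda$, and $t_\lambda=t(\lambda)$ by uniqueness.
\end{proof}

\section{Optimality}\label{sec:optimality}

In this section $V=\kappa\sigma_3$, where $\kappa$ is a bent domain wall.

\subsection{Mode conversion}

\begin{proof}[Proof of Theorem \ref{thm:bent}(c)]
Call a solution \emph{chiral} if it belongs to $\C\chi_-\psi_{\lambda,-}+\C\chi_+\psi_{\lambda,+}+\EE$. Suppose that there is a solution $u$ of the form \eqref{eq:chiral}. We show that an arbitrarily small perturbation in $C_c^\infty$ strictly lowers the dimension of the space of chiral solutions. This dimension is finite, so after finitely many such perturbations no solution of the form \eqref{eq:chiral} is left.

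\textbf{1.} Since $|\lambda|\ge E$, we have $\dim\WW\ge4$, so the range of $a_\infty$ has dimension at least $2$. Choose $v\in\KK$ whose datum $\Phi=a_\infty(v)$ is nonzero and satisfies $q_-(\Phi_-,\psi_-)=0$. As $\Phi$ is $q$-orthogonal to $a_\infty(u)$, we also have $q_+(\Phi_+,\psi_+)=0$.

On a branch $j$ where $\Phi_j\ne0$, we thus have $\Phi_j\notin\C\psi_j$. By Lemma \ref{lem:coupling}, $\Phi_j^*\sigma_3\psi_j$ is a nonzero exponential polynomial on some horizontal line, so it does not tend to $0$ there. By \eqref{eq:expansion}, $v^*\sigma_3u$ does not vanish identically. Pick $w\in C_c^\infty(\R^2,\R)$ with $\lr{v,w\sigma_3u}\ne0$.

\textbf{2.} For $\alpha\in\R$ and small fixed $\delta$, consider the Fredholm operator
\[
F_\alpha:\C^2\oplus X_\delta\to Y_\delta,\qquad
F_\alpha(t_-,t_+,r)\defeq(\Di+\alpha w\sigma_3-\lambda)\Big(\sum_\pm t_\pm\chi_\pm\psi_{\lambda,\pm}+r\Big).
\]
The exponent in \eqref{eq:expansion} does not depend on $\alpha$. Hence $\ker F_\alpha$ is identified with the space of chiral solutions for $\kappa+\alpha w$. If $u_\alpha$ is such a solution and $\alpha\ne0$, then \eqref{eq:green} gives $\lr{v,w\sigma_3u_\alpha}=0$.

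Since $F_0$ has closed range, the unit vectors of $\ker F_\alpha$ lie within $O(\alpha)$ of $\ker F_0$. Suppose that $\dim\ker F_\alpha\ge\dim\ker F_0$ along a sequence of nonzero $\alpha\to0$. Then $\ker F_\alpha\to\ker F_0$, and $u$ is a uniform limit of chiral solutions $u_\alpha$. This contradicts $\lr{v,w\sigma_3u}\ne0$. So the dimension drops for all small $\alpha\neq0$.
\end{proof}

\subsection{Energies outside the gap}\label{subsec:outside}

\begin{proof}[Proof of Theorem \ref{thm:bent}(d)]
Since $\theta_+\ne0$, the vector $e_--e_+$ has negative scalar product with both $-e_-$ and $e_+$. Take orthonormal coordinates $(y_1,y_2)$ with the $y_2$-axis along this vector. On a half-plane $\{y_2>R\}$ with $R$ large, $d\ge c|y|$ and $\kappa$ is a constant $\pm1$. There, an edge state $u$ satisfies $\Delta u=(1-\lambda^2)u$ and $u=O(e^{-2\nu|y|})$ for some $\nu>0$. Its Fourier transform in $y_1$ is thus real-analytic in $\xi$, and
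\[
\partial_{y_2}^2\widehat u=(\xi^2+1-\lambda^2)\,\widehat u,\qquad\widehat u(\xi,y_2)=O(e^{-\nu y_2}).
\]
For $|\xi|<\nu$ we have $\xi^2+1-\lambda^2<\nu^2$, and no nonzero solution decays that fast. So $\widehat u$ vanishes for $|\xi|<\nu$, hence for all $\xi$. Thus $u=0$ on the half-plane.

The function $U=(u_1,\overline{u_2})\in W^{1,4}_\loc$ satisfies $|\partial_{\bar z}U|\le C|U|$ on $\R^2$, where $z=x_1+ix_2$. By Carleman's unique continuation theorem (see \cite[\S2.3]{MS}), such a function vanishes identically if it vanishes on a nonempty open set. So $u=0$, a contradiction.
\end{proof}

\begin{remark}
By \cite{BFHT}, the Helmholtz equation with positive wavenumber has no nonzero $L^2$ solution in a sector of opening greater than $\pi$. So for $\theta_+\ne0$ and $|\lambda|>1$, the expansion \eqref{eq:chiral} is impossible even with a remainder in $L^2$.
\end{remark}

\subsection{Non-integrable perturbations}
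Let $j$ be a branch whose profile has the threshold $E<1$. After a rotation, we may assume that $\gamma_j(s)=se_1$. Let $\lambda$ satisfy $E<|\lambda|<1$ and not be a threshold. We write the modes of $\Di_j$ as
\[
\Psi_\alpha=e^{i\xi_\alpha x_1}\varphi_\alpha(x_2),\qquad q_j(\Psi_\alpha)=\iota_\alpha\in\{\pm1\},\qquad0\le\alpha\le2N,
\]
with $\Psi_0=\psi_j$ and $N\ge1$. A \emph{control} is a pair $(\Omega,f)$, with $\Omega>0$ and $f\in C_c(\R,[-1,1])$. We attach to it the matrix
\begin{equation}\label{eq:generator}
G_{\alpha\beta}\defeq-\frac i2\,\iota_\alpha\,\1_{\{|\xi_\alpha-\xi_\beta|=\Omega\}}\int_\R f\,\varphi_\alpha^*\sigma_3\varphi_\beta .
\end{equation}
It will describe the averaged effect of a weak perturbation proportional to $\cos(\Omega x_1)f(x_2)$. We first show that a single finite sequence of controls can amplify all amplitudes.

\begin{lemma}\label{lem:amplify}
For every $K>0$ there is a piecewise constant family of controls $(\Omega_\tau,f_\tau)$, $0\le\tau\le\ell$, with matrices $G_\tau$, such that every nonzero solution of $\partial_\tau b=G_\tau b$ satisfies $\max_\tau|b(\tau)|>K|b(0)|$.
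\end{lemma}

\begin{proof}
\textbf{1.} The finite products of matrices $e^{\tau G}$ with $\tau\ge0$ form a group $\mathcal G$, because changing $f$ to $-f$ changes $G$ to $-G$. Let $\mathcal B$ be the subspace of vectors with bounded $\mathcal G$-orbit. It is invariant under $\mathcal G$, hence under each $G$. We claim that $\mathcal B=0$.

For $\beta\ne0$, take $\Omega=|\xi_0-\xi_\beta|$. By Lemma \ref{lem:coupling}, we can choose $f$ so that the resulting matrix $G^\beta$ has $G^\beta_{0\beta}\ne0$. The frequencies are distinct and $\xi_0$ is an endpoint of $[-|\lambda|,|\lambda|]$. Hence this is the only nonzero entry in row $0$ of $G^\beta$.

Take first for $\xi_\beta$ the frequency farthest from $\xi_0$. It has the opposite sign, so $\iota_\beta=-\iota_0$. No other pair of frequencies is at distance $\Omega$, so $G^\beta$ has only the two nonzero entries $G^\beta_{0\beta}$ and $G^\beta_{\beta0}$. By \eqref{eq:generator}, their product is positive. Thus $e^{\tau G^\beta}$, $\tau\in\R$, is hyperbolic in the plane of the coordinates $0$ and $\beta$. It follows that $b_0=0$ for every $b\in\mathcal B$.

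Now let $\beta\ne0$ be arbitrary and $b\in\mathcal B$. Since $G^\beta b\in\mathcal B$, we get $0=(G^\beta b)_0=G^\beta_{0\beta}b_\beta$. Hence $b=0$.

\textbf{2.} By compactness of the unit sphere, there are $U_1,\dots,U_p\in\mathcal G$ with $\max_l|U_lb|>K|b|$ for all $b\ne0$. We concatenate controls that produce $U_1,\ U_2U_1^{-1},\ \dots,\ U_pU_{p-1}^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\textbf{1.} Let $\XX$ be the set of real $w\in L^\infty$ with $|w(x)|\le h(|x|)$. It is compact and metrizable in the weak-$*$ topology. For an integer $M\ge1$, let $Z_M\subset\XX\times(-1,1)$ be the set of pairs $(w,\lambda)$ for which there is $u$ with
\begin{equation}\label{eq:ZM}
(\Di+w\sigma_3-\lambda)u=0,\qquad\norm{u}_\infty\le M,\qquad|\JJ_j(u)|=1 .
\end{equation}
This set is closed. Indeed, by \eqref{eq:elliptic} the solutions converge locally uniformly along subsequences, and their currents converge by the uniform bound of Lemma \ref{lem:confinement}.

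Fix $M$, and $\lambda$ as above. In Steps 2--4 we show that $\{w:(w,\lambda)\in Z_M\}$ has empty interior in $\XX$.

\textbf{2.} Given $u$, let $b(s)\in\C^{2N+1}$ be the coordinates of $e^{-isH}a_{j,s}(u)$ in the basis $(\Psi_\alpha)$. By \eqref{eq:projection}, there is $K$ such that $|b(s)|\le K$ for all $s$ whenever $\norm{u}_\infty\le M$. Take the controls of Lemma \ref{lem:amplify} for this $K$. Define
\[
\tau_n(s)\defeq\int_{2n}^sh(2t)\,dt,\qquad I_n\defeq\{s\ge2n:\ \tau_n(s)\le\ell\}.
\]
Since $h$ is not integrable, $\tau_n$ maps $I_n$ onto $[0,\ell]$. Given $w\in\XX$, set
\[
w_n(x)\defeq\1_{B_n}(x)\,w(x)+\1_{I_n}(x_1)\,h(2x_1)\cos(\Omega_\tau x_1)\,f_\tau(x_2),\qquad\tau=\tau_n(x_1).
\]
For large $n$, we have $|x|\le2x_1$ on the support of the second term. So $w_n\in\XX$, and $w_n\to w$. It suffices to show that $(w_n,\lambda)\notin Z_M$ for large $n$. Suppose on the contrary that, along a subsequence, \eqref{eq:ZM} has a solution $u_n$ for $w_n$, with coordinates $b_n(s)$.

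\textbf{3.} The proof of Lemma \ref{lem:limit} applies unchanged to the sequence of operators $\Di+w_n\sigma_3$, because $|w_n(x)|\le h(|x|)$. Hence, as $n\to\infty$ and uniformly in $s\ge2n$,
\begin{equation}\label{eq:uniform}
T_{j,s}u_n-a_{j,s}(u_n)\to0\ \text{ locally uniformly},\qquad\big|q_j\big(a_{j,s}(u_n)\big)\big|\to1 .
\end{equation}
In particular $1-o(1)\le|b_n(s)|\le K$. Taking $\Psi=e^{isH}\Psi_\alpha$ in \eqref{eq:ode}, we find
\[
b_{n,\alpha}'(s)=-i\iota_\alpha\int\chi'(x_1-s)\,\big(\kappa-k_j(x_2)+w_n\big)\,\Psi_\alpha^*\sigma_3u_n\,dx .
\]
Let $s\in I_n$. The term $\kappa-k_j$ contributes $O(e^{-cs})$, and $\1_{B_n}w$ does not contribute. The rest of $w_n$ is supported in a fixed horizontal strip and has bounded $L^1$ norm. There we use \eqref{eq:uniform} to replace $u_n$ by $\sum_\beta b_{n,\beta}(s)\Psi_\beta$. This gives
\begin{equation}\label{eq:reduced}
b_n'(s)=Q_n(s)\,b_n(s)+r_n(s),\qquad\int_{I_n}|r_n|\to0,
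\end{equation}
where
\[
Q_n(s)_{\alpha\beta}\defeq-i\iota_\alpha\int_{I_n}\chi'(t-s)\,h(2t)\cos(\Omega_\tau t)\,e^{i(\xi_\beta-\xi_\alpha)t}\Big(\int_\R f_\tau\,\varphi_\alpha^*\sigma_3\varphi_\beta\Big)dt,\qquad\tau=\tau_n(t).
\]

\textbf{4.} We average \eqref{eq:reduced}. The non-oscillating part of the integrand of $Q_n$ is $\chi'(t-s)h(2t)G_\tau$. Since $h$ is monotone, $\big|\int_s^{s'}h(2t)e^{i\omega t}dt\big|\le Ch(2s)/|\omega|$ for $\omega\ne0$. Moreover, the convolution with $\chi'$ changes integrals over intervals by $O(h(4n))$, and there are finitely many controls. Therefore, uniformly for $s\le s'$ in $I_n$,
\[
\int_s^{s'}|Q_n|\le C\big(\tau_n(s')-\tau_n(s)\big)+o(1),\qquad
\int_s^{s'}Q_n=\int_{\tau_n(s)}^{\tau_n(s')}G_\tau\,d\tau+o(1).
\]
By the first estimate and the Arzel\`a--Ascoli theorem, a subsequence of $b_n\circ\tau_n^{-1}$ converges uniformly on $[0,\ell]$ to a Lipschitz function $b$. Approximating $b$ by step functions and using both estimates, we can pass to the limit in the integrated form of \eqref{eq:reduced}. We obtain
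\[
\partial_\tau b=G_\tau b,\qquad1\le|b(\tau)|\le K\quad\text{on }[0,\ell].
\]
This contradicts Lemma \ref{lem:amplify}.

\textbf{5.} Let $\Sigma$ be a countable dense subset of $\{E<|\lambda|<1\}$ that contains no threshold. By Baire's theorem, there is $w\in\XX$ with $(w,\lambda)\notin Z_M$ for all $M$ and all $\lambda\in\Sigma$. For this $w$, the set
\[
\{\lambda:\ E<|\lambda|<1,\ \ (w,\lambda)\notin Z_M\text{ for all }M\}
\]
is a $G_\delta$ containing $\Sigma$. A bounded solution with nonzero current can be rescaled to satisfy \eqref{eq:ZM} for some $M$. So at these energies every bounded solution has zero current through the branch $j$, and by \eqref{eq:kirchhoff} through the other branch too.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AQ} H. Ammari and J. Qiu, \emph{Robustness of valley-Hall interface modes against sharp bending}, arXiv:2605.29485.

\bibitem{Ba} G. Bal, \emph{Topological protection of perturbed edge states}, arXiv:1709.00605.

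\bibitem{BBD} G. Bal, S. Becker, A. Drouot, C. Fermanian Kammerer, J. Lu and A. Watson, \emph{Edge state dynamics along curved interfaces}, arXiv:2106.00729.

\bibitem{BCMQ} G. Bal, P. Cazeaux, D. Massatt and S. Quinn, \emph{Mathematical models of topologically protected transport in twisted bilayer graphene}, arXiv:2206.05580.

\bibitem{BHQR} G. Bal, J. Hoskins, S. Quinn and M. Rachh, \emph{Integral formulation of Dirac singular waveguides}, arXiv:2312.16701.

\bibitem{BJK} C. Barnes, B. L. Johnson and G. Kirczenow, \emph{Quantum railroads and directed localization at the juncture of quantum Hall systems}, Phys. Rev. Lett. \textbf{70} (1993), 1159--1162.

\bibitem{BFHT} A.-S. Bonnet-Ben Dhia, S. Fliss, C. Hazard and A. Tonnoir, \emph{A Rellich type theorem for the Helmholtz equation in a conical domain}, C. R. Math. Acad. Sci. Paris \textbf{354} (2016), 27--32.

\bibitem{CB} B. Chen and G. Bal, \emph{Scattering theory of topologically protected edge transport}, arXiv:2307.13540.

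\bibitem{Dr} A. Drouot, \emph{Reflectionless edge states in Dirac models of topological insulators}, arXiv:2609.16949.

\bibitem{DSZ} A. Drouot, J. Shapiro and X. Zhu, \emph{Absolutely continuous spectrum for truncated topological insulators}, arXiv:2410.02157.

\bibitem{DZh} A. Drouot and X. Zhu, \emph{The bulk-edge correspondence for curved interfaces}, arXiv:2408.07950.

\bibitem{DyZ} S. Dyatlov and M. Zworski, \emph{Mathematical theory of scattering resonances}, American Mathematical Society, 2019.

\bibitem{Ka} V. Kalvine, \emph{Self-adjoint elliptic problems in domains with cylindrical ends under weak assumptions on the stabilization of coefficients}, arXiv:math-ph/0408017.

\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., American Mathematical Society, 2012.

\bibitem{Me} R. B. Melrose, \emph{The Atiyah--Patodi--Singer index theorem}, A K Peters, 1993.

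\bibitem{NP} S. A. Nazarov and B. A. Plamenevsky, \emph{Elliptic problems in domains with piecewise smooth boundaries}, de Gruyter, 1994.

\bibitem{vNW} J. von Neumann and E. Wigner, \emph{\"Uber merkw\"urdige diskrete Eigenwerte}, Phys. Z. \textbf{30} (1929), 465--467.

\bibitem{RRS} V. Rabinovich, S. Roch and B. Silbermann, \emph{Limit operators and their applications in operator theory}, Birkh\"auser, 2004.

\bibitem{Yo} K. Yosida, \emph{Functional analysis}, 6th ed., Springer, 1980.

\end{thebibliography}

\end{document}
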